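\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{array}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\pt}{\tilde{\mathbf{p}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\udelta}{\underline{\delta}}

\begin{document}

\title{A Short Proof of the Equilibrium Conditions for Dynamic Spectrum Sharing With Imperfect Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Xiao and van der Schaar on spectrum sharing among selfish users who observe only a noisy binary signal. The theorem gives necessary and sufficient conditions for a simplex of Pareto optimal payoffs to be sustained in equilibrium at a fixed discount factor. We prove both directions, with the same conditions, simplex and discount threshold. The proof regards each user's promised payoff as an account, from which a signal-dependent bill is deducted in every time slot. We first solve the incentive problem once, in a form that involves neither the discount factor nor the target payoff. The simplex is then read off at its vertices, the threshold follows from the pigeonhole principle, and a telescoping sum verifies the equilibrium. As in the original proof, the converse concerns policies whose continuation payoffs stay in the simplex. A three-user example shows that this qualification cannot be removed.
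\end{abstract}

\section{Introduction}
Secondary users (SUs) of a licensed band must keep their total interference below an interference temperature (IT) limit. When they also interfere strongly with one another, efficiency requires them to take turns. A selfish SU, however, is tempted to transmit out of turn, and the only evidence against it may be a noisy distress signal. A policy that answers this signal by jamming the channel wastes spectrum at every false alarm. An efficient policy must instead answer it by reassigning future turns.

Xiao and van der Schaar \cite{XS} found when this can be done. Their main theorem \cite[Theorem~1]{XS} describes a simplex of Pareto optimal payoffs, two conditions on the stage game, and an exact threshold for the discount factor. Its proof uses the self-generating sets of Abreu, Pearce and Stacchetti \cite{APS}. It solves for the continuation payoffs as functions of the target payoff and the discount factor, substitutes them into the remaining constraints, and then solves a max--min problem over the simplex.

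The closest other work is by van der Schaar, Xiao and Zame \cite{SXZ}, who characterize self-generating simplices in a wider class of resource sharing games, again within the framework of \cite{APS}. Related constructions treat perfect monitoring \cite{XPS} and energy efficiency \cite{XSenergy}. The general results of \cite{FLM,FL,FLT} concern discount factors that tend to one, and so do not give the threshold.

In this paper, we prove the theorem of \cite{XS} without optimizing over payoffs or discount factors. We work with the \emph{bill} that a time slot deducts from the SUs' promised payoffs. The key observation is that, once the transmitting SU is fixed, a single deviation-proof bill minimizes the worst-case charge of all the SUs simultaneously. The game then enters the problem only through an $N\times N$ matrix of worst-case charges. The off-diagonal entries give the simplex, and the trace gives the threshold. Table~\ref{table:Comparison} compares the steps with those of \cite{XS}, whose model we adopt. We make no claim about the wider class of games in \cite{SXZ}.

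Three ingredients are borrowed. The decomposition of an equilibrium payoff into a current and a continuation payoff is from \cite{APS}. Bills are a form of the transfers that Fudenberg and Levine \cite{FL} use to remove the discount factor from the incentive constraints. The pigeonhole step goes back to the work of Sorin \cite{Sorin} and of Fudenberg and Maskin \cite{FM} on discounted time sharing. Our contribution is to combine them into an exact argument at a fixed discount factor. No result from these papers, or from \cite{XS}, is assumed.

\begin{table}
\renewcommand{\arraystretch}{1.2}
\caption{Comparison With The Original Proof.}\label{table:Comparison}
\centering
\begin{tabular}{|p{2.6cm}|p{6cm}|p{6cm}|}
\hline
Step & Proof in \cite{XS} & This paper \\
\hline
Silent SUs & Constraints whose coefficients depend on the target payoff & One fixed lower bound per SU \\
\hline
Active SU & Substitution of the solved continuation payoffs & Monotonicity in one scalar \\
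\hline
Threshold & Max--min problem over the simplex & Sum of $N$ numbers \\
\hline
Equilibrium & Self-generation theorem of \cite{APS} & Telescoping sum \\
\hline
\end{tabular}
\end{table}

Sections~\ref{sec:Model} and~\ref{sec:Formulation} set up the model and the repeated game. Section~\ref{sec:Solution} states the theorem and the resulting policy, Section~\ref{sec:Scope} examines the scope of the converse, and Section~\ref{sec:Conclusion} concludes. Appendix~\ref{app:Main} contains the whole proof of the theorem and does not depend on the other appendices.

\section{System Model For Spectrum Sharing}\label{sec:Model}
There are $N\geq2$ SUs. SU $i$ picks a power level $p_i$ from a finite set $\mathcal{P}_i\subset[0,\infty)$ that contains $0$. At the power profile $\p$ it receives a payoff $u_i(\p)\geq0$, which is zero if $p_i=0$. A profile is \emph{admissible} if it meets the IT constraint $\sum_i p_ig_{i0}\leq I$, where $g_{i0}\geq0$ is the channel gain from SU $i$ to a spectrum server.

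The server measures $\sum_i p_ig_{i0}+\varepsilon$, where $\varepsilon$ is a random error. The public outcome is the distress signal $y_0$ if the measurement exceeds a limit $\bar I\geq I$, and is $y_1$ otherwise. We write $\rho(y|\p)$ for the distribution of the outcome, and $q(\p)\triangleq\rho(y_0|\p)$. The only property of $q$ that we need is that it is nondecreasing in every power level.

Let $\pt^i$ be the admissible profile that is best for SU $i$. In this profile SU $i$ is \emph{active} and all the others are \emph{silent}, namely $\tilde p^i_j=0$ for $j\neq i$. Put $\bar v_i\triangleq u_i(\pt^i)>0$ and $q_i\triangleq q(\pt^i)$. The following two assumptions are those of \cite{XS}.

\begin{assumption}[Temptation]\label{as:Temptation}
If $j\neq i$ and $p_j>0$, then $u_j(p_j,\pt^i_{-j})>0$.
\end{assumption}

\begin{assumption}[Strong Interference]\label{as:Strong}
Every admissible profile $\p$ satisfies $\sum_j u_j(\p)/\bar v_j\leq1$, with equality only at $\pt^1,\ldots,\pt^N$.
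\end{assumption}

The first is stated after Definition~3 of \cite{XS}. The second is Definition~1 of \cite{XS}, in the form in which Appendix~A of that paper uses it. The Pareto boundary is thus $\B=\{\bv\geq\mathbf{0}:\sum_j v_j/\bar v_j=1\}$. For $\bm\mu\geq\mathbf{0}$, we consider the simplex
\begin{equation*}
\B_{\bm\mu}\triangleq\{\bv\in\B:\ v_j/\bar v_j\geq\mu_j\ \text{for all }j\},
\end{equation*}
which is nonempty exactly when $\sum_j\mu_j\leq1$.

\section{Formulation of The Achievability Problem}\label{sec:Formulation}
The game is played in time slots $t=0,1,\ldots$, with independent and identically distributed errors. A \emph{policy} assigns an admissible profile to every public history, that is, to every finite sequence of outcomes. For a discount factor $\delta\in[0,1)$, the payoff of SU $j$ is $(1-\delta)\,\mathbb{E}\sum_{t\geq0}\delta^tu_j(\p^t)$. The payoff vector of the policy restarted after a history is the \emph{continuation payoff} at that history. A policy is a \emph{perfect public equilibrium} (PPE) if after no history can an SU raise its continuation payoff by changing its own strategy. A deviating SU may use any of its power levels, whether or not the IT constraint is then met.

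\begin{definition}[Achievable Set]\label{def:Achievable}
A set $\mathcal{W}\subseteq\B$ is \emph{achievable} if every $\bv\in\mathcal{W}$ is the payoff of a PPE whose continuation payoffs, at all public histories, lie in $\mathcal{W}$.
\end{definition}

This is the self-generation property of \cite{APS}, and it is the property for which \cite[Appendix~A]{XS} derives necessary and sufficient conditions. The problem is to decide which simplices $\B_{\bm\mu}$ are achievable. Section~\ref{sec:Scope} considers what happens when the continuation payoffs are left unrestricted.

\section{Solving The Achievability Problem}\label{sec:Solution}
We first characterize the achievable simplices, and then give a policy that attains any of their points.

\subsection{Characterize The Achievable Simplices}
For $j\neq i$, the \emph{benefit from deviation} of \cite{XS} is
\begin{equation*}
b_{ij}\triangleq\max_{p_j\in\mathcal{P}_j,\ p_j>0}\ \frac{q_i-q(p_j,\pt^i_{-j})}{u_j(p_j,\pt^i_{-j})/\bar v_j}\ \leq\ 0.
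\end{equation*}
If $b_{ij}<0$ for all $j\neq i$, we put $a_{ij}\triangleq-1/b_{ij}$ and $A_i\triangleq\sum_{j\neq i}a_{ij}$, and define the \emph{peak charges}
\begin{equation}\label{eqn:m}
m_{ij}\triangleq(1-q_i)\,a_{ij}\quad(j\neq i),\qquad m_{ii}\triangleq1+q_iA_i.
\end{equation}
These are positive, because $b_{ij}<0$ forces $q_i<1$.

\begin{theorem}[Xiao and van der Schaar]\label{thm:Main}
Let $\bm\mu\geq\mathbf{0}$ and $\sum_j\mu_j\leq1$. The simplex $\B_{\bm\mu}$ is achievable if and only if the following hold.
\begin{itemize}
\item Condition~1: for every SU $i$, we have $b_{ij}<0$ for all $j\neq i$.
\item Condition~2: for every SU $i$ and all $p_i\in\mathcal{P}_i$,
\begin{equation*}
1-\frac{u_i(p_i,\pt^i_{-i})}{\bar v_i}+\sum_{j\neq i}\frac{q_i-q(p_i,\pt^i_{-i})}{-b_{ij}}\geq0.
\end{equation*}
\item Condition~3: for every SU $j$, we have $\displaystyle\mu_j\geq\umu_j\triangleq\max_{i\neq j}\frac{1-q_i}{-b_{ij}}=\max_{i\neq j}m_{ij}$.
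\item Condition~4: the discount factor satisfies
\begin{equation*}
\delta\geq\udelta(\bm\mu)\triangleq\left(1+\frac{1-\sum_i\mu_i}{N-1+\sum_i\sum_{j\neq i}(-q_i/b_{ij})}\right)^{-1}.
\end{equation*}
\end{itemize}
In particular, $\B_{\underline{\bm\mu}}$ contains every achievable $\B_{\bm\mu}$. When nonempty, it is itself achievable if and only if Conditions~1 and~2 hold and $\delta\geq\udelta\triangleq\udelta(\underline{\bm\mu})$.
\end{theorem}
\begin{IEEEproof}
The details are in Appendix~\ref{app:Main}, and the idea is as follows. Take $\bar v_j=1$ for all $j$. Conditions~1 and~2 say that a deviation-proof bill exists for each choice of the active SU. The least such bill, when SU $i$ is active, charges SU $j$ exactly $m_{ij}$ in the worst case. Hence, SU $i$ can be made active at the promised payoff $\bv$ exactly when
\begin{equation*}
v_j\geq(1-\delta)\,m_{ij}+\delta\mu_j\quad\text{for all }j.
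\end{equation*}
At the vertices of $\B_{\bm\mu}$, the inequalities with $j\neq i$ give Condition~3. Every point of $\B_{\bm\mu}$ satisfies the inequality with $j=i$, for some $i$, exactly when the $N$ right-hand sides sum to at most $1$. This is Condition~4.
\end{IEEEproof}

The final sentence of Theorem~\ref{thm:Main} is \cite[Theorem~1]{XS}, and the version for general $\bm\mu$ is the one treated in the appendix of that paper. Rescaling a payoff function changes neither the equilibria nor the four conditions. \emph{From now on we therefore take $\bar v_j=1$ for all $j$.}

\subsection{Construct The Policy}
Under Conditions~1 and~2, the least bill for the active SU $i$ turns out to be
\begin{equation}\label{eqn:LeastBill}
\begin{aligned}
r^i_i(y_0)&=1-(1-q_i)A_i, &\qquad r^i_j(y_0)&=(1-q_i)a_{ij}\quad(j\neq i),\\
r^i_i(y_1)&=1+q_iA_i, & r^i_j(y_1)&=-q_ia_{ij}\quad(j\neq i).
\end{aligned}
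\end{equation}
A silent SU is fined after a distress signal and credited otherwise, so that it breaks even on average as long as it stays silent. The active SU pays the remainder of a total of $1$. The proof of Theorem~\ref{thm:Main} also yields the correctness of the scheduling algorithm of \cite{XS}, which is Theorem~2 there.

\begin{theorem}\label{thm:Policy}
Suppose that Conditions~1--4 hold, and start from any $\bv\in\B_{\bm\mu}$. In each slot, play $\pt^i$ for an SU $i$ with the largest index $(v_i-\mu_i)/(m_{ii}-v_i)$, breaking ties by a fixed rule. After the outcome $y$, replace $\bv$ by $\big(\bv-(1-\delta)\br^i(y)\big)/\delta$. This policy is a PPE, and its payoff is the initial vector $\bv$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:Policy}.
\end{IEEEproof}

\section{Scope of The Converse}\label{sec:Scope}
Let $\mathcal{E}$ be the set of all PPE payoffs in $\B$. The wording of \cite[Theorem~1]{XS} might also be read as a criterion for the inclusion $\B_{\underline{\bm\mu}}\subseteq\mathcal{E}$, with no restriction on continuation payoffs. Sufficiency under this reading is immediate from Theorem~\ref{thm:Main}. The next proposition shows that, for full-support errors such as Gaussian ones, Conditions~1 and~2 remain necessary. The threshold, in general, does not.

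\begin{proposition}\label{prop:Scope}
\begin{enumerate}
\item Suppose that $0<q_i<1$ for all $i$ and that $\mathcal{E}\neq\varnothing$. Then Conditions~1 and~2 hold. If, in addition, $m_{ij}=\umu_j$ for all $i\neq j$, as is always the case when $N=2$, then $\B_{\underline{\bm\mu}}\subseteq\mathcal{E}$ if and only if $\delta\geq\udelta$.
\item There is a system of three SUs, with throughput payoffs and Gaussian errors, in which $\varnothing\neq\B_{\underline{\bm\mu}}\subsetneq\mathcal{E}$ for some $\delta<\udelta$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:Scope}.
\end{IEEEproof}

\begin{remark}
Part~2 shows that the converse must be understood through Definition~\ref{def:Achievable}, as it is in the proof in \cite{XS}. Results akin to Part~1 appear in \cite[Sections~4 and~7]{SXZ}. That paper also notes that its simplices may miss efficient equilibrium payoffs that \cite{FLT} obtains for patient players.
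\end{remark}

\section{Conclusion}\label{sec:Conclusion}
We have reduced the theorem of Xiao and van der Schaar to one static fact: each active SU has a bill whose worst case is the least possible for all the SUs at once. Given this fact, the simplex and the discount threshold come from comparing promised payoffs with peak charges, and the same comparison proves both directions of the theorem.

\appendices
\section{Proof of Theorem~\ref{thm:Main}}\label{app:Main}

\subsection{Preliminaries on Bills}
\begin{definition}[Bill]
A \emph{bill} for the active SU $i$ is a pair of vectors $\br(y_0),\br(y_1)\in\mathbb{R}^N$, each with coordinate sum $1$, such that for all $j$ and all $p_j\in\mathcal{P}_j$,
\begin{equation}\label{eqn:Bill}
u_j(p_j,\pt^i_{-j})\leq\sum_y\rho(y|p_j,\pt^i_{-j})\,r_j(y),\quad\text{with equality if }p_j=\tilde p^i_j.
\end{equation}
\end{definition}

In words, whatever an SU does, it expects to be charged at least what it earns.

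\begin{lemma}[Least Bill]\label{lem:Bill}
A bill for SU $i$ exists if and only if Conditions~1 and~2 hold for this $i$. In that case every such bill has $\max_yr_j(y)\geq m_{ij}$ for all $j$, and the bill $\br^i$ in \eqref{eqn:LeastBill} has equality for all $j$.
\end{lemma}
\begin{IEEEproof}
Put $d_j=r_j(y_0)-r_j(y_1)$ and $D=\sum_{j\neq i}d_j$. The equalities in \eqref{eqn:Bill} say that
\begin{equation}\label{eqn:Param}
r_j(y_0)=u_j(\pt^i)+(1-q_i)d_j,\qquad r_j(y_1)=u_j(\pt^i)-q_id_j.
\end{equation}
The coordinate sums then equal $1$ exactly when $d_i=-D$, and the inequalities become
\begin{equation}\label{eqn:IC}
u_j(p_j,\pt^i_{-j})-u_j(\pt^i)\leq\big(q(p_j,\pt^i_{-j})-q_i\big)\,d_j.
\end{equation}

For $j\neq i$ and $p_j>0$, the left side of \eqref{eqn:IC} is positive. Divide by it. The resulting coefficients of $d_j$ are nonnegative, and the smallest is $-b_{ij}$. So the constraints of the silent SUs hold exactly when Condition~1 holds for $i$ and $d_j\geq a_{ij}$ for all $j\neq i$. In particular, they force $D\geq A_i$.

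For $j=i$, \eqref{eqn:IC} reads
\begin{equation}\label{eqn:Active}
1-u_i(p_i,\pt^i_{-i})+\big(q_i-q(p_i,\pt^i_{-i})\big)\,D\geq0,
\end{equation}
which at $D=A_i$ is Condition~2. If $p_i\leq\tilde p^i_i$, then the profile $(p_i,\pt^i_{-i})$ is admissible, so that $u_i\leq1$ and $q\leq q_i$ there, and \eqref{eqn:Active} holds for every $D\geq0$. If $p_i>\tilde p^i_i$, the left side is nonincreasing in $D$. Hence, if \eqref{eqn:Active} holds for some $D\geq A_i$, it holds for $D=A_i$.

A bill therefore exists exactly under Conditions~1 and~2, and then the choice $d_j=a_{ij}$ gives one, namely $\br^i$. Finally, \eqref{eqn:Param} shows that $\max_yr_j(y)=(1-q_i)d_j$ for $j\neq i$ and that $\max_yr_i(y)=1+q_iD$. Comparing with \eqref{eqn:m} completes the proof.
\end{IEEEproof}

The next lemma is the case of self-generation \cite{APS} that we need. Bills give it a direct proof.

\begin{lemma}[Accounting]\label{lem:Account}
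Let $\delta>0$ and $\mathcal{W}\subseteq\B$. Suppose that to each $\bv\in\mathcal{W}$ we can assign an SU $i$ and a bill $\br$ for $i$ such that
\begin{equation}\label{eqn:Update}
\bw(y)\triangleq\frac{\bv-(1-\delta)\br(y)}{\delta}\in\mathcal{W}\quad\text{for both outcomes }y.
\end{equation}
Then $\mathcal{W}$ is achievable, by the policy that plays $\pt^i$ at the balance $\bv$ and moves to the balance $\bw(y)$.
\end{lemma}
\begin{IEEEproof}
Start from $\bv^0\in\mathcal{W}$, and let $\bv^t$, $\br^{(t)}$ and $y^t$ be the balance, bill and outcome in slot $t$. We have $(1-\delta)\br^{(t)}(y^t)=\bv^t-\delta\bv^{t+1}$, and the balances are bounded. Hence the bills are bounded, and along \emph{every} sequence of outcomes,
\begin{equation*}
(1-\delta)\sum_{t\geq0}\delta^t\,\br^{(t)}(y^t)=\bv^0.
\end{equation*}
Let SU $j$ use any strategy while the others follow the policy. Conditioning on the past and on its current power level, \eqref{eqn:Bill} gives $\mathbb{E}\,u_j(\p^t)\leq\mathbb{E}\,r^{(t)}_j(y^t)$ for every $t$, with equality if SU $j$ also follows the policy. So SU $j$ obtains at most $v^0_j$, and obtains exactly $v^0_j$ by following. The same argument applies after every history, with the current balance in place of $\bv^0$.
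\end{IEEEproof}

Under Condition~1, put $\theta_i\triangleq(1-\delta)m_{ii}+\delta\mu_i$. The inner denominator in Condition~4 equals $\sum_im_{ii}-1>0$. Clearing denominators turns Condition~4 into $\delta(1-\sum_i\mu_i)\geq(1-\delta)(\sum_im_{ii}-1)$, that is,
\begin{equation}\label{eqn:Threshold}
\textstyle\sum_i\theta_i\leq1.
\end{equation}

\subsection{The Conditions Are Necessary}
Suppose that $\B_{\bm\mu}$ is achievable, and take a PPE as in Definition~\ref{def:Achievable} with payoff $\bv\in\B_{\bm\mu}$. Let $\p$ be its first profile and $\bw(y)\in\B_{\bm\mu}$ its continuation payoff after the first outcome $y$. Then
\begin{equation}\label{eqn:Decompose}
\bv=(1-\delta)\,\mathbf{u}(\p)+\delta\sum_y\rho(y|\p)\,\bw(y).
\end{equation}
Summing coordinates gives $\sum_ju_j(\p)=1$, so $\p=\pt^i$ for some $i$ by Assumption~\ref{as:Strong}. Put $\br(y)=(\bv-\delta\bw(y))/(1-\delta)$, which has coordinate sum $1$. The inequality in \eqref{eqn:Bill} then says that SU $j$ gains nothing by changing its power in the first slot only, and the equality is \eqref{eqn:Decompose}. So $\br$ is a bill for $i$. Since $v_j\geq(1-\delta)r_j(y)+\delta\mu_j$ for both $y$, Lemma~\ref{lem:Bill} gives
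\begin{equation}\label{eqn:Key}
\text{Conditions 1 and 2 hold for }i,\quad\text{and}\quad v_j\geq(1-\delta)\,m_{ij}+\delta\mu_j\ \text{ for all }j.
\end{equation}
In particular, all coordinates of $\bv$ are positive, so $\mu_j\leq v_j<1$ for all $j$. As $m_{ii}\geq1$, the active SU has $v_i>\mu_i$.

Now fix $k$, and take for $\bv$ the vertex of $\B_{\bm\mu}$ with $v_j=\mu_j$ for all $j\neq k$. There the active SU can only be $k$. So \eqref{eqn:Key} gives Conditions~1 and~2 for $k$, together with $\mu_j\geq m_{kj}$ for all $j\neq k$. Since $k$ is arbitrary, Conditions~1--3 hold.

Finally, $\theta_i>\mu_i$ for all $i$. If $\sum_i\theta_i>1$, the segment from $\bm\mu$ to $\bm\theta$ contains a point $\bv\neq\bm\theta$ with coordinate sum $1$. This point lies in $\B_{\bm\mu}$ and has $v_i<\theta_i$ for all $i$, which contradicts \eqref{eqn:Key} for $j=i$. Hence \eqref{eqn:Threshold}, which is Condition~4, holds.

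\subsection{The Conditions Are Sufficient}
Suppose that Conditions~1--4 hold, so that in particular $\delta>0$. Let $\bv\in\B_{\bm\mu}$. Since $\sum_iv_i=1\geq\sum_i\theta_i$, some SU $i$ has $v_i\geq\theta_i$. For $j\neq i$, Condition~3 gives $v_j\geq\mu_j\geq(1-\delta)m_{ij}+\delta\mu_j$. Thus, by Lemma~\ref{lem:Bill},
\begin{equation*}
v_j\geq(1-\delta)\,m_{ij}+\delta\mu_j\geq(1-\delta)\,r^i_j(y)+\delta\mu_j\quad\text{for all $j$ and both $y$}.
\end{equation*}
With the bill $\br^i$, the vectors $\bw(y)$ in \eqref{eqn:Update} therefore satisfy $\bw(y)\geq\bm\mu$. They have coordinate sum $1$, so they lie in $\B_{\bm\mu}$. By Lemma~\ref{lem:Account}, $\B_{\bm\mu}$ is achievable.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:Policy}}\label{app:Policy}
On $\B_{\bm\mu}$ we have $v_i<1\leq m_{ii}$, because all the $\mu_j$ are positive. The inequality $v_i\geq\theta_i$ is therefore equivalent to $(v_i-\mu_i)/(m_{ii}-v_i)\geq(1-\delta)/\delta$. Some SU satisfies it, so an SU with the largest index does. The policy is thus one of those constructed in the sufficiency part of Appendix~\ref{app:Main}.\hfill$\blacksquare$

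\section{Proof of Proposition~\ref{prop:Scope}}\label{app:Scope}

\subsection{Conditions That Remain Necessary}
Take a PPE with payoff $\bv\in\mathcal{E}$. By Assumption~\ref{as:Strong}, the vectors $\mathbf{u}(\p)$ and $\bw(y)$ in \eqref{eqn:Decompose} have coordinate sums at most $1$, so $\p=\pt^i$ for some $i$. We have $\delta>0$, since otherwise a silent SU would gain by transmitting. Both outcomes have positive probability, so both $\bw(y)$ lie in $\mathcal{E}$. By induction, so do all the continuation payoffs, and $\mathcal{E}$ is achievable.

Put $\mu_j=\inf_{\bv\in\mathcal{E}}v_j$. The derivation of \eqref{eqn:Key} used only that $\bw(y)\in\B_{\bm\mu}$, so it applies to every PPE with payoff in $\mathcal{E}$. It shows that every SU has a positive payoff, and hence is active after some history. Applying \eqref{eqn:Key} to the continuation at that history gives Conditions~1 and~2 for that SU.

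Suppose also that $m_{ij}=\umu_j$ for all $i\neq j$. Then \eqref{eqn:Key} gives $v_j\geq(1-\delta)\min\{\umu_j,1\}+\delta\mu_j$ on $\mathcal{E}$. Taking the infimum and using $\mu_j<1$, we get $\mu_j\geq\umu_j$. Hence $\mathcal{E}\subseteq\B_{\underline{\bm\mu}}$. If the reverse inclusion holds, then $\B_{\underline{\bm\mu}}=\mathcal{E}$ is achievable, and $\delta\geq\udelta$ by Theorem~\ref{thm:Main}. The same theorem gives the opposite implication.

\subsection{An Example Below The Threshold}
Take three SUs, indexed modulo $3$, with $\mathcal{P}_i=\{0,1\}$, $g_{i0}=1$, $I=1$ and $\bar I=3/2$. Let $\varepsilon$ be a centered Gaussian with $\Pr(\varepsilon>1/2)=1/4$. Then $q=1/4$ when one SU transmits and $q=3/4$ when two do. The payoffs are the throughputs
\begin{equation*}
u_j(\p)=\log_2\Big(1+\frac{p_j}{1+\sum_{k\neq j}p_kg_{kj}}\Big).
\end{equation*}
For a parameter $\beta\in(1/6,1/3]$, choose the six cross gains so that, when exactly SUs $i$ and $i+1$ transmit, they receive $1/9$ and $2\beta/3$, respectively.

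Both assumptions and Condition~1 hold. Condition~2 holds because the active SU can only lower its power. We find $a_{i,i+1}=4\beta/3$ and $a_{i,i-1}=2/9$, so $\underline{\bm\mu}=(\beta,\beta,\beta)$. As $\beta\uparrow1/3$, the triangle $\B_{\underline{\bm\mu}}$ shrinks to $\bc=(1/3,1/3,1/3)$ and $\udelta\to1$. It therefore suffices to find a disc around $\bc$ and a $\delta<1$, both independent of $\beta$, such that the disc is achievable for all $\beta$ near $1/3$. We use a distance argument in the manner of \cite{Blackwell,FLM}.

At $\beta=1/3$, the least bill for SU $i$, in the coordinates $(i,i+1,i-1)$, is
\begin{equation*}
\br^i(y_0)=\big(\tfrac12,\tfrac13,\tfrac16\big),\qquad\br^i(y_1)=\big(\tfrac76,-\tfrac19,-\tfrac1{18}\big).
\end{equation*}
Let $\bz\neq\mathbf{0}$ have coordinate sum $0$, so that $\bz\cdot\bc=0$. Choose $i$ such that $z_i$ is maximal and $z_{i-1}<z_i$. Then
\begin{equation*}
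\bz\cdot\br^i(y_0)=\frac{z_i-z_{i-1}}{6}>0,\qquad
\bz\cdot\br^i(y_1)=z_i+\frac{z_i-z_{i+1}}{9}+\frac{z_i-z_{i-1}}{18}>0.
\end{equation*}
The function $\max_i\min_y\bz\cdot\br^i(y)$ is continuous in $(\beta,\bz)$, and the unit circle is compact. So there is an $R\in(0,1/3]$ with the following property. For all $\beta$ near $1/3$ and every $\bz$ with coordinate sum $0$, some $i$ satisfies
\begin{equation}\label{eqn:Drift}
\bz\cdot(\br^i(y)-\bc)\geq2R\|\bz\|\quad\text{and}\quad\|\br^i(y)-\bc\|\leq2\quad\text{for both }y.
\end{equation}

Let $\mathcal{W}\subseteq\B$ be the disc of radius $R$ around $\bc$. Put $\eta=R^2/2<1/4$ and $\delta=1-\eta$. At the balance $\bv=\bc+\bz\in\mathcal{W}$, use the bill $\br^i$ from \eqref{eqn:Drift}. The update \eqref{eqn:Update} gives $\delta(\bw(y)-\bc)=\bz-\eta(\br^i(y)-\bc)$, and hence
\begin{equation*}
\delta^2\|\bw(y)-\bc\|^2\leq\|\bz\|^2-4\eta R\|\bz\|+4\eta^2\leq(1-4\eta)R^2+4\eta^2=(1-2\eta)R^2\leq\delta^2R^2.
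\end{equation*}
The second inequality holds because its left side is convex in $\|\bz\|\in[0,R]$ and is larger at $R$ than at $0$. Thus $\bw(y)\in\mathcal{W}$, and $\mathcal{W}$ is achievable by Lemma~\ref{lem:Account}. For $\beta<1/3$ close enough to $1/3$, we have $\varnothing\neq\B_{\underline{\bm\mu}}\subsetneq\mathcal{W}\subseteq\mathcal{E}$ and $\delta<\udelta$.\hfill$\blacksquare$

\end{document}
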